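\documentclass{amsart}
\usepackage{amsmath,amsfonts,amsthm,amssymb}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem*{thm*}{Theorem}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{coro}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\newtheorem{quest}[thm]{Question}
\numberwithin{equation}{section}
\def\A{\mathcal{A}}
\def\B{\mathcal{B}}
\def\U{\mathcal{U}}
\def\X{\mathcal{X}}
\def\Z{\mathbb{Z}}
\def\Q{\mathbb{Q}}
\def\R{\mathbb{R}}
\def\C{\mathbb{C}}
\def\y{\hat{y}}
\def\p{\mathfrak{p}}
\def\Spec{\operatorname{Spec}}

\title{Smooth cluster algebras need not be locally acyclic.}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Muller asked whether local acyclicity of a cluster algebra can be detected by its non-negative maps, and suggested that it might follow from smoothness. We show that both proposals fail. We give a skew-symmetrizable cluster algebra of full rank, with four mutable variables, which over $\Q$ is finitely generated, regular and equal to its upper cluster algebra, and which has four complex points lying in no acyclic chart. Over $\Q$ it is a cluster localization of a locally acyclic cluster algebra, so local acyclicity over a field is not inherited by cluster localizations.

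We also give a skew-symmetric counterexample to both proposals, where the obstruction lies in characteristic $2$, and a non-negative map which is not a limit of positive maps.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Locally acyclic cluster algebras}

Let $\A$ be a cluster algebra of geometric type over $\Z$ \cite{FZ02}, with its frozen variables inverted, and let $\U$ be its upper cluster algebra \cite{BFZ05}. If freezing part of a cluster leaves an acyclic cluster algebra, the result is a localization of $\A$. Its spectrum is an \emph{acyclic chart} in $\X_\A:=\Spec\A$. Muller \cite{Mul13} calls $\A$ \emph{locally acyclic} when these charts cover $\X_\A$.

This is a standard tool for proving that a cluster algebra is finitely generated and equals $\U$. In full rank it also implies that $\A$ is \emph{smooth}, by which we mean that $\Q\otimes\A$ is finitely generated and regular.

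\subsection{Recognizing local acyclicity}

The definition depends on finding suitable seeds, so one would like an intrinsic description. A homomorphism $\A\to\R$ is \emph{positive} or \emph{non-negative} if its values on all cluster variables are. On a locally acyclic cluster algebra, non-negative maps are positive \cite[Theorem 8.8]{Mul13}. Muller raises the following questions.\footnote{Statement numbers in \cite{Mul13} refer to the arXiv text.}
\begin{enumerate}
\item If all non-negative maps are positive, is $\A$ locally acyclic? (Question 8.10.)
\item Are smooth cluster algebras locally acyclic? (Remark 8.13.)
\item Is a cluster localization of a locally acyclic cluster algebra again locally acyclic? (Remark 3.11.)
\item Is each non-negative map a limit of positive maps? (Question 8.11.)
\end{enumerate}
A positive answer to (2) would give acyclic covers for all the smooth cluster varieties of Lie theory at once. We answer (1), (2) and (4) negatively, and we answer (3) negatively over the ground field $\Q$.

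\subsection{A smooth counterexample}

Let $\A$ be the cluster algebra with mutable variables $a,b,f,g$, frozen variables $s,t$, and initial exchange relations
\[ aa'=b^2+fg,\qquad bb'=a^2+fg,\qquad ff'=a^3+sb^3,\qquad gg'=a+tb. \]
It is skew-symmetrizable and of full rank.

\begin{thm*}[\textbf{\ref{thm: main}}]
The cluster algebra $\A$ is smooth, $\Q\otimes\A=\Q\otimes\U$, and all non-negative maps on $\A$ are positive. However, $\A$ is not locally acyclic: exactly four points of the complex manifold $\X_\A(\C)$ lie in no acyclic chart.
\end{thm*}

The counterexample persists for every full-rank choice of frozen variables, including principal coefficients (Corollary \ref{coro: coeff}).

Making $t$ mutable, with exchange relation $tt'=1+g$, gives a cluster algebra $\A^+$. This one extra mutation supplies charts around the four missing points.

\begin{thm*}[\textbf{\ref{thm: hereditary}}]
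The acyclic charts of $\A^+$ cover $\Spec(\Z[\frac13]\otimes\A^+)$, and $\Q\otimes\A=\Q\otimes\A^+[t^{-1}]$. Thus, over $\Q$, local acyclicity is not inherited by cluster localizations.
\end{thm*}

\subsection{Skew-symmetric counterexamples}

The paper \cite{Mul13} is written in terms of quivers, although its results are stated to extend to the skew-symmetrizable case. The answers to (1), (2) and (4) are negative for quivers too.

\begin{thm*}[\textbf{\ref{thm: sphere}}]
There is an ice quiver, whose mutable part comes from the sphere with five punctures, whose cluster algebra is smooth, has only positive non-negative maps, and is not locally acyclic.
\end{thm*}

\begin{thm*}[\textbf{\ref{thm: closure}}]
The cluster algebra of the sphere with four punctures has a non-negative map outside the closure of the positive maps.
\end{thm*}

These results have limits. The failure in Theorem \ref{thm: sphere} is arithmetic: that algebra becomes locally acyclic once $2$ is inverted. We have not settled (2) for quivers over $\C$, nor (3) over $\Z$.

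\subsection{Methods and earlier work}

The obstruction is always a \emph{null point}, at which all mutable cluster variables vanish. Such points are familiar from the Markov cluster algebra, where they are very singular. We show that they can be smooth. Near its null points, $\X_\A$ is \'etale equivalent to affine $6$-space with a linear action of a $2$-dimensional torus, and every mutable cluster variable has non-zero weight.

Several ingredients come from elsewhere. Stabilizers are used as an obstruction to lying in a cluster torus in \cite{CGSS}. Our exchange matrix is one of the doubly extended $G_2$ types in the classification \cite{FST12}. The mutation sequences of Section \ref{section: Kronecker} are of the kind used by Kaufman and Greenberg \cite{KG} for quivers with a double arrow. Our local coordinates are modeled on the abelianization of Coulomb branches \cite{BFN18}, and we compare with $\U$ by the usual codimension-two argument (see \cite{MM15}).

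For closed surfaces with at least two punctures, Mills \cite{Mil} obtains local acyclicity after localizing the ring of principal coefficients, and Li \cite{Li} studies the locus missed by the cluster charts. Beyer \cite{Bey} studies the locus missed by the cluster tori of punctured surfaces. Our null points on spheres come from the curve algebra, following the reduction idea of Moon and Wong \cite{MW}.

\subsection{The structure of the paper}

\begin{enumerate}
\setcounter{enumi}{1}
\item \textbf{Preliminaries.} Notation, and the facts about acyclic charts that we use.
\item \textbf{Kronecker pairs.} Explicit cluster variables attached to a double arrow, and a bilinear identity among them.
\item \textbf{Smooth null points.} The main example.
\item \textbf{Failure of heredity.} The algebra $\A^+$.
\item \textbf{Punctured spheres.} The skew-symmetric examples.
\end{enumerate}

\section{Preliminaries}

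\subsection{Seeds}

An exchange matrix $B$ has a row for each mutable variable and a column for each variable. Its square mutable part is skew-symmetrizable. We record the row of $x_k$ as the Laurent monomial
\[ \y_k:=\prod_j x_j^{B_{kj}}=M_k^+/M_k^-, \]
where $M_k^\pm$ are coprime monomials. The seed has \textbf{full rank} if the $\y_k$ are multiplicatively independent. This property is mutation invariant.

Mutation at $k$ replaces $x_k$ by $x_k'=(M_k^++M_k^-)/x_k$ and $\y_k$ by $\y_k^{-1}$. For $j\neq k$, matrix mutation is the rule
\begin{equation}\label{eq: rule}
\text{in $\y_j$, replace $x_k$ by $M_k^{\pm}/x_k'$, where $\pm$ is the sign of $B_{jk}$.}
\end{equation}

We will sometimes adjoin square roots of the frozen variables. A \textbf{coefficient} is a Laurent monomial in the frozen variables or these roots. We may rescale mutable variables by coefficients, and multiply $M_k^+$ and $M_k^-$ by a common coefficient. The rules above then still compute every $\y_j$ exactly, and every cluster variable up to a coefficient. We do not distinguish a mutable cluster variable from such a multiple.

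\subsection{Acyclic charts}

We use the following results of \cite{Mul13}; see \cite{Mul14} for the skew-symmetrizable setting.
\begin{enumerate}
\item[(M1)] If $\A^\dag$ is the freezing of $\A$ at a subset $S$ of a cluster, then
\[\A^\dag\subseteq\A[S^{-1}]\subseteq\U[S^{-1}]\subseteq\U^\dag.\]
All four are equal if $\A^\dag$ is locally acyclic (Proposition 3.1, Theorem 4.1).
\item[(M2)] Two adjacent mutable variables in an acyclic seed generate the unit ideal. Consequently an acyclic cluster algebra is covered by freezings of that seed in which no two mutable variables are adjacent (Lemmas 5.3, 6.1).
\item[(M3)] A map which is positive on one cluster is positive. A non-negative map on an acyclic cluster algebra is positive (Proposition 8.5, Corollary 8.7).
\end{enumerate}

\begin{lemma}\label{lemma: chart}
Let $P\in\X_\A$ lie in an acyclic chart.
\begin{enumerate}
\item A non-negative map with kernel $P$ is positive.
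\item In some seed, the mutable variables in $P$ form a set $\{x_k\}_{k\in J}$ of pairwise non-adjacent variables, and $\y_k\equiv-1$ at $P$ for $k\in J$.
\item If these $\y_k$ are multiplicatively independent and $P$ has residue characteristic $0$, then $\A_P$ is regular.
\end{enumerate}
\end{lemma}
\begin{proof}
For (1), extend the map to the chart and apply (M3). For (2), take the seed given by (M2). Freezing all variables outside $J$ gives a chart around $P$ with coordinate ring
\[ L[x_k,x_k' : k\in J]\big/\big(x_kx_k'/M_k^--1-\y_k\big), \]
where $L$ is the Laurent ring in the remaining variables. This proves (2). Under the hypothesis of (3), the map $(\y_k)_{k\in J}:\Spec(\Q\otimes L)\to\mathbb{A}_\Q^{|J|}$ is smooth. By base change, the chart over $\Q$ is smooth over $\mathbb{A}_\Q^{2|J|}$.
\end{proof}

\subsection{Null points}

\begin{defn}
A \textbf{null point} of $\A$ is a homomorphism to a field which kills every mutable cluster variable. We also use the term for its kernel.
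\end{defn}

\begin{lemma}\label{lemma: null}
If the mutable part of $B$ is non-zero, a null point lies in no acyclic chart.
\end{lemma}
\begin{proof}
A chart containing a null point inverts no mutable variable, so it is $\X_\A$ itself. By (M2), $\A$ is not acyclic.
\end{proof}

\subsection{Gradings}

By a \textbf{grading} we mean an assignment of degrees to a cluster for which the frozen variables and all $\y_k$ have degree $0$. Every cluster variable is then homogeneous, and the same conditions hold in every seed.

\begin{lemma}\label{lemma: invariants}
Suppose the mutable part of $B$ is skew-symmetric. For a $\Z$-grading $\delta$, write $\delta_k=\delta(x_k)$. Then
\[ Y(\delta):=\prod_k\y_k^{\,\delta_k}\qquad\text{and}\qquad q(\delta):=\sum_k\delta_k+\sum_{j<k}B_{jk}\delta_j\delta_k \pmod 2 \]
do not depend on the seed, and $Y(\delta)$ is a monomial in the frozen variables and their inverses.
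\end{lemma}
\begin{proof}
The exponent of a mutable $x_j$ in $Y(\delta)$ is $-\delta(\y_j)=0$. Mutate at $k$, and put $N=\delta(M_k^\pm)$, so that $\delta(x_k')=N-\delta_k$. By \eqref{eq: rule}, the product $\prod_{j\ne k}\y_j^{\,\delta_j}$ is multiplied by $\y_k^N$. The $k$th factor of $Y(\delta)$ becomes $\y_k^{\,\delta_k-N}$, so $Y(\delta)$ is unchanged.

Modulo $2$, the linear part of $q$ changes by $N$. The quadratic terms involving $k$ sum to a multiple of $2N$, both before and after the mutation. The other quadratic terms change by $N^2$.
\end{proof}

\section{Kronecker pairs}\label{section: Kronecker}

\subsection{Sequences of cluster variables}

\begin{defn}
Mutable variables $(a,b)$ in a seed form a \textbf{Kronecker pair} if
\[ \y_a=b^2/F,\qquad \y_b=F/a^2 \]
for a monomial $F$ in the other mutable variables.
\end{defn}

By skew-symmetrizability, each other $\y_w$ involves $a$ and $b$ only through a non-negative power of $a/b$. Define
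\[ z:=\frac{a^2+b^2+F}{ab},\qquad x_1:=a,\quad x_2:=b,\qquad x_{n+1}+x_{n-1}=zx_n\quad(n\in\Z). \]
The quantity $x_{n-1}x_{n+1}-x_n^2$ is independent of $n$, and equals $F$.

Let $\lambda$ be a root of $\lambda^2-z\lambda+1$. For any sequence $w$ satisfying the same recurrence, set $w^\pm:=w_1-\lambda^{\mp1}w_0$. Then
\begin{equation}\label{eq: eigen}
w_n=\frac{\lambda^nw^+-\lambda^{-n}w^-}{\lambda-\lambda^{-1}},\qquad\text{and}\qquad x^+x^-=-F.
\end{equation}
Shifting the index $n$ by one multiplies $w^\pm$ by $\lambda^{\pm1}$.

\begin{lemma}\label{lemma: moves}
Let $(a,b)$ be a Kronecker pair, and let $s,t$ be coefficients.
\begin{enumerate}
\item For each $n$, there is a seed obtained by substituting $(x_n,x_{n+1})$ for $(a,b)$ in the cluster and in every $\y$.
\item Suppose $F=gF_0$, with $F_0$ not involving $g$, and $\y_g=a/(tb)$. Put
\[ d_n:=\frac{x_n+tx_{n+1}}{g},\qquad g^*:=\frac{1+tz+t^2}{g}. \]
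There is a seed obtained by substituting $(d_1,d_2,g^*)$ for $(a,b,g)$ in the cluster and in every $\y$, except that $\y_{g^*}=td_1/d_2$. Its Kronecker pair $(d_1,d_2)$ has the same $z$.
\item Suppose $F=fg$ and $\y_f=a^3/(sb^3)$. Then each $c_n:=(x_n+sx_{n+3})/f$ is a cluster variable.
\end{enumerate}
\end{lemma}
\begin{proof}
We apply \eqref{eq: rule} repeatedly.

(1) Mutation at $a$ produces $x_3$, with $\y_b=x_3^2/F$ and $\y_{x_3}=F/b^2$. In the other $\y_w$ it replaces $a/b$ by $b/x_3$. Iterate this step and its inverse.

(2) Mutation at $g$ produces $d_1$, with
\[ \y_a=\frac{bd_1}{tF_0},\qquad \y_b=\frac{F_0}{ad_1},\qquad \y_{d_1}=\frac{tb}{a}. \]
The other $\y_w$ do not involve $g$. Next, mutation at $a$ produces $(bd_1+tF_0)/a=d_2$, with
\[ \y_{d_2}=\frac{tF_0}{bd_1},\qquad \y_b=\frac{d_2}{td_1},\qquad \y_{d_1}=\frac{bd_2}{F_0}. \]
In the other $\y_w$ it replaces $a/b$ by $d_1/d_2$. Finally, mutation at $b$ produces $(d_2+td_1)/b=g^*$, with
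\[ \y_{d_1}=\frac{d_2^2}{g^*F_0},\qquad \y_{d_2}=\frac{g^*F_0}{d_1^2},\qquad \y_{g^*}=\frac{td_1}{d_2}. \]
Since $d^\pm=(1+t\lambda^{\pm1})x^\pm/g$, we have $d_1^2+d_2^2-zd_1d_2=d^+d^-=-g^*F_0$. So $z$ is unchanged.

(3) Mutation at $f$ produces $f'=(a^3+sb^3)/f$, with $\y_a=f'/(sbg)$ and $\y_b=ag/f'$. Mutation at $b$ then produces
\[ b''=\frac{ag+f'}{b}=\frac{x_0x_1+sx_2^2}{f},\qquad\text{with}\qquad \y_a=\frac{b''}{sg}. \]
Mutation at $a$ then produces $(b''+sg)/a=c_0$. The other $c_n$ follow from (1).
\end{proof}

\subsection{A bilinear identity}

Suppose $F=g_1g_2F_0$. Fix coefficients $t_1,t_2$ and positive integers $k_1,k_2$. For $I\subseteq\{1,2\}$, let $x^I$ be the sequence obtained from $x$ by applying the commuting operators
\[ (w_n)\longmapsto\Big(\frac{w_n+t_iw_{n+k_i}}{g_i}\Big),\qquad i\in I. \]
Write $I^c$ for the complement of $I$, and $[k]:=(\lambda^k-\lambda^{-k})/(\lambda-\lambda^{-1})$. Thus $[1]=1$ and $[3]=z^2-1$.

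\begin{lemma}\label{lemma: bilinear}
For all $m,n$,
\[ \sum_{I}(-1)^{|I|}x^I_m\,x^{I^c}_n=F_0\,t_1t_2\,[k_1][k_2]\,(\lambda^{m-n}+\lambda^{n-m}). \]
\end{lemma}
\begin{proof}
We have $(x^I)^\pm=x^\pm\prod_{i\in I}(1+t_i\lambda^{\pm k_i})/g_i$. So, for signs $\epsilon$ and $\eta$,
\[ \sum_I(-1)^{|I|}(x^I)^\epsilon(x^{I^c})^\eta=\frac{x^\epsilon x^\eta}{g_1g_2}\prod_{i=1}^2t_i(\lambda^{\eta k_i}-\lambda^{\epsilon k_i}). \]
This is $0$ if $\epsilon=\eta$, and $-F_0t_1t_2[k_1][k_2](\lambda-\lambda^{-1})^2$ otherwise. Now expand the left side of the lemma using \eqref{eq: eigen}.
\end{proof}

\section{Smooth null points}

In this section and the next, $\A$ has mutable variables $a,b,f,g$, frozen variables $s,t$, and
\begin{equation}\label{eq: seed}
\y_a=\frac{b^2}{fg},\qquad \y_b=\frac{fg}{a^2},\qquad \y_f=\frac{a^3}{sb^3},\qquad \y_g=\frac{a}{tb}.
\end{equation}
This seed has full rank. Multiplying the rows of $a,b,g$ by $3$ makes the mutable part skew-symmetric.

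\subsection{The mutation class}

Draw $B_{jk}$ arrows $j\to k$ when $B_{jk}>0$, except that we draw $B_{fk}/3$ arrows out of the vertex $f$. These diagrams mutate as quivers do, except that a path through the vertex $f$ creates three arrows. Consider the two diagrams
\begin{align*}
\text{(I)}&\qquad a\rightrightarrows b,\qquad b\to f\to a,\qquad b\to g\to a;\\
\text{(II)}&\qquad a\to b,\qquad b\to f\to a,\qquad a\to g\to b.
\end{align*}
The initial diagram is (I). Up to relabeling the vertices other than $f$, mutation at $a$ or $b$ preserves each diagram, and mutation at $f$ or $g$ interchanges the two. So every seed has one of these diagrams.

\begin{lemma}\label{lemma: freeze}
The freezing of $\A$ at any one mutable cluster variable is acyclic.
\end{lemma}
\begin{proof}
Every cluster variable lies in a seed of type (I), since (II) may be mutated at either $f$ or $g$. In type (I), freezing $a$ or $b$ leaves a path. After freezing $f$, mutation at $g$ gives an acyclic triangle. After freezing $g$, mutation at $f$ and then at $b$ gives a path.
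\end{proof}

Grade $\A$ by $\Z^2$, with $\deg a=\deg b=(1,0)$, $\deg g=(0,1)$ and $\deg f=(2,-1)$.

\begin{lemma}\label{lemma: degree}
No mutable cluster variable has degree $0$.
\end{lemma}
\begin{proof}
By the Laurent phenomenon, the degrees in any cluster span $\Z^2$. They therefore give two independent vectors in the kernel of the $4\times4$ mutable part of $B$. If $\deg x_k=0$, both vectors vanish at $k$, so the $3\times3$ submatrix omitting $k$ has rank at most $1$. Being skew-symmetrizable, it is zero. But (I) and (II) each have only one non-adjacent pair of vertices.
\end{proof}

\subsection{Equations for null points}

By Lemma \ref{lemma: moves}, the following are mutable cluster variables for all $n$:
\[ x_n,\quad d_n=\frac{x_n+tx_{n+1}}{g},\quad c_n=\frac{x_n+sx_{n+3}}{f},\quad e_n=\frac{d_n+sd_{n+3}}{f},\quad g^*. \]
The definition of $g^*$, and Lemma \ref{lemma: bilinear} with $m=n=0$, give
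\begin{equation}\label{eq: two}
gg^*=1+tz+t^2,\qquad x_0e_0-c_0d_0=st(z^2-1).
\end{equation}
In particular $z\in\A$, and at every null point
\begin{equation}\label{eq: nulleq}
z^2=1,\qquad 1+tz+t^2=0.
\end{equation}

\subsection{An \'etale chart}

Put
\[ p_1:=1+s\lambda^3,\qquad p_2:=1+s\lambda^{-3},\qquad p_3:=1+t\lambda,\qquad r:=1+t\lambda^{-1}, \]
and let $D$ be the ring $\Q[s^{\pm1},t^{\pm1},\lambda^{\pm1}]$ with $z$, $\lambda-\lambda^{-1}$ and $r$ inverted. Define
\[ \A':=D\otimes_{\Z[s^{\pm1},t^{\pm1},z]}\A,\qquad \U':=D\otimes_{\Z[s^{\pm1},t^{\pm1},z]}\U. \]
Then $\A'$ is \'etale over $\Q\otimes\A$. The ambient field is the purely transcendental extension $K=\Q(s,t,z,a,b,g)$, so $\lambda\notin K$. Hence $\A'\subseteq\U'$ are subrings of $K(\lambda)$.

Define
\[ u_1:=x^-/g,\qquad u_2:=x^+,\qquad u_3:=g,\qquad v_i:=p_i/u_i, \]
and let $S:=D[u_1,u_2,u_3,v_1,v_2,v_3]$. The six elements $s,t,\lambda,u_1,u_2,u_3$ generate $K(\lambda)$, so they are algebraically independent. It follows that $S$ is presented over $D$ by the relations $u_iv_i=p_i$. It is $\Z^3$-graded, with $D$ in degree $0$ and $\deg u_i=-\deg v_i$ the $i$th basis vector.

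\begin{lemma}\label{lemma: etale}
The map $(u,v):\Spec S\to\mathbb{A}^6_\Q$ is \'etale.
\end{lemma}
\begin{proof}
It is the base change of $(p_1,p_2,p_3):\Spec D\to\mathbb{A}^3_\Q$ along $(u,v)\mapsto(u_iv_i)_i$. The exponent vectors of $s\lambda^3$, $s\lambda^{-3}$ and $t\lambda$ have determinant $\pm6$, so the Jacobian determinant of $(p_1,p_2,p_3)$ is a unit.
\end{proof}

\begin{prop}\label{prop: local}
$\A'=\U'=S$.
\end{prop}
\begin{proof}
From \eqref{eq: eigen} we have $f=-u_1u_2$, and
\begin{align*}
x^+&=u_2,& d^+&=u_2v_3,& c^+&=-v_1,& e^+&=-v_1v_3,& g&=u_3,\\
x^-&=u_1u_3,& d^-&=ru_1,& c^-&=-v_2u_3,& e^-&=-rv_2,& g^*&=rv_3.
\end{align*}
All left-hand sides lie in $\A'$, and $r$ is a unit. So $S\subseteq\A'$, and it remains to prove that $\U\subseteq S$.

By Lemma \ref{lemma: etale}, $S$ is a regular domain, so it is the intersection of its localizations at primes $\p$ of height one. It suffices to find, for each such $\p$, a cluster consisting of units of $S_\p$. We use two observations. First, $\p$ contains at most one of the six coordinates $u_i,v_i$, by Lemma \ref{lemma: etale}. Second, if $\p$ contains one of them, then $\p$ is minimal over a homogeneous element, and so is homogeneous.

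\emph{Case 1: $\p$ contains no $u_i$.} Then $f,g\notin\p$. Since $x_{n-1}x_{n+1}-x_n^2=fg$, no two consecutive $x_n$ lie in $\p$. Since $x_{n-1}+x_{n+1}=zx_n$ and $z$ is a unit, $x_{n-1}$ and $x_{n+1}$ do not both lie in $\p$ either. So some cluster $(x_n,x_{n+1},f,g)$ avoids $\p$.

In the remaining cases exactly one of $x^+,x^-$ lies in $\p$, so $a,b\notin\p$ by \eqref{eq: eigen}.

\emph{Case 2: $u_3\in\p$.} Then $f\notin\p$. One homogeneous component of $d_1$ is a unit times $u_1$, so $d_1\notin\p$. The cluster $(a,b,f,d_1)$ avoids $\p$.

\emph{Case 3: $u_1\in\p$ or $u_2\in\p$.} Then $g\notin\p$. By \eqref{eq: eigen}, the variable $f'=(x_1^3+sx_2^3)/f$ satisfies
\[ -(\lambda-\lambda^{-1})^3f'=\sum_{j=0}^3(-1)^j\binom3j\lambda^{3-2j}(1+s\lambda^{3-2j})\,u_1^{j-1}u_2^{2-j}u_3^j. \]
The four terms lie in $S$ and have distinct degrees. Up to units, the term $j=0$ is $v_1u_2^2$ and the term $j=3$ is $v_2u_1^2u_3^3$. The first is not in $\p$ if $u_1\in\p$, and the second is not in $\p$ if $u_2\in\p$. So the cluster $(a,b,f',g)$ avoids $\p$.
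\end{proof}

\begin{lemma}\label{lemma: four}
Every null point of characteristic $0$ is in the image of $\Spec S$. There are exactly four complex null points, given by $s^2=1$ and $t^2+st+1=0$.
\end{lemma}
\begin{proof}
Let $\psi$ be a null point of characteristic $0$. By \eqref{eq: nulleq}, we may extend $\psi$ by $\lambda\mapsto-1/\psi(t)$, and then $\psi(\lambda)^2$ is a primitive cube root of unity. So $z$, $\lambda-\lambda^{-1}$ and $r$ have non-zero values, and $\psi$ extends to $\A'=S$. By the table in the last proof, it kills all $u_i$ and $v_i$.

Conversely, the $\Z^2$-grading of $\A$ extends to $S$, with $D$ in degree $0$ and the $u_i,v_i$ homogeneous. A homogeneous element of non-zero degree lies in the ideal $(u,v)$. By Lemma \ref{lemma: degree}, every point of $S/(u,v)=D/(p_1,p_2,p_3)$ therefore restricts to a null point.

The complex points of this ring have $\lambda^6=1$, $\lambda\ne\pm1$, $s=-\lambda^3$ and $t=-\lambda^{-1}$. They give the four stated pairs $(s,t)$, and a null point is determined by its values on $s$ and $t$.
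\end{proof}

\subsection{The main theorem}

\begin{thm}\label{thm: main}
The cluster algebra $\A$ is smooth, $\Q\otimes\A=\Q\otimes\U$, and all non-negative maps on $\A$ are positive. However, $\A$ is not locally acyclic: exactly four points of $\X_\A(\C)$ lie in no acyclic chart.
\end{thm}
\begin{proof}
For each mutable cluster variable $w$, Lemma \ref{lemma: freeze} and (M1) show that $\A[w^{-1}]=\U[w^{-1}]$ is an acyclic cluster algebra of full rank. It is finitely generated, and it is smooth by Lemma \ref{lemma: chart}. These charts cover all points except the null points. The last assertion now follows from Lemmas \ref{lemma: null} and \ref{lemma: four}. No null point is real, so non-negative maps are positive by Lemma \ref{lemma: chart}(1).

The image of $\Spec S$ is open and contains the null points of $\Q\otimes\A$. By quasi-compactness, there are finitely many $w_j$ such that
\[ \Q\otimes\A\longrightarrow S\times\prod_j\Q\otimes\A[w_j^{-1}] \]
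is \'etale and faithfully flat. By Proposition \ref{prop: local}, the inclusion $\Q\otimes\A\subseteq\Q\otimes\U$ becomes an equality after this base change, so it is an equality. The target is smooth and of finite type over $\Q$. Both properties descend along a faithfully flat map of finite presentation \cite[17.7.5, 17.7.7]{EGA}.
\end{proof}

\begin{coro}\label{coro: coeff}
Let $\tilde\A$ be any cluster algebra of full rank with the same mutable exchange matrix as $\A$. Then $\tilde\A$ is smooth, equals its upper cluster algebra over $\Q$, and has only positive non-negative maps. It has a complex point in no acyclic chart.
\end{coro}
\begin{proof}
Let $R$ be the Laurent ring over $\Q$ in square roots of the frozen variables of $\tilde\A$. We have $\y_a=\alpha b^2/(fg)$ and $\y_b=fg/(\beta a^2)$ for frozen monomials $\alpha,\beta$. Rescaling $a$ by $\sqrt\beta$ and $b$ by $\sqrt\alpha$ gives \eqref{eq: seed}, for some coefficients $s,t\in R$.

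A relation $s^it^j=1$ would give $\y_f^{2i}\y_g^{2j}(\y_a\y_b)^{3i+j}=1$. So $s$ and $t$ are multiplicatively independent, and $R$ is free and smooth over $\Q[s^{\pm1},t^{\pm1}]$. Hence $\A$ and $\tilde\A$ become isomorphic after extending scalars to $R$, compatibly with clusters. The same holds for their upper cluster algebras, since free base change commutes with intersections.

The ring $R$ is finite \'etale and faithfully flat over the rational coefficient ring of $\tilde\A$, and a non-negative map extends to it by positive square roots. All claims now follow from Theorem \ref{thm: main} and Lemma \ref{lemma: null}.
\end{proof}

\section{Failure of heredity}

Let $\A^+$ be obtained from \eqref{eq: seed} by making $t$ mutable, with $\y_t=g$. Its freezing at $t$ is $\A$.

\begin{thm}\label{thm: hereditary}
The acyclic charts of $\A^+$ cover $\Spec(\Z[\frac13]\otimes\A^+)$, and $\Q\otimes\A=\Q\otimes\A^+[t^{-1}]$. Thus, over $\Q$, local acyclicity is not inherited by cluster localizations.
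\end{thm}
\begin{proof}
The equality follows from $\A\subseteq\A^+[t^{-1}]\subseteq\U$ and Theorem \ref{thm: main}.

Mutation at $t$ gives $t'=(1+g)/t$ and $\y_g=at'/b$. So freezing $t'$ gives a second copy $\A_1$ of $\A$, with $1/t'$ in place of $t$ and with the same $z$. Its analogue of $g^*$ is $g_1^*=(1+z/t'+1/t'^2)/g$, and
\begin{equation}\label{eq: shift}
(tt')^2g_1^*=\frac{(1+g)^2+tz(1+g)+t^2}{g}=g^*+g+2+tz.
\end{equation}

Let $\psi$ be a map from $\A^+$ to a field of characteristic other than $3$. Freezing $g$ isolates $t$, so this freezing is acyclic by Lemma \ref{lemma: freeze}. We may therefore assume that $\psi(g)=0$. Then $\psi(tt')=1$, and $\psi$ extends to $\A^+[(tt')^{-1}]$, which contains both $\A$ and $\A_1$.

If $\psi$ is not null on $\A$, or not null on $\A_1$, then Lemma \ref{lemma: freeze} gives an acyclic freezing of $\A^+$ at two variables on which $\psi$ is non-zero. This is the required chart. If $\psi$ is null on both, then \eqref{eq: shift} gives $\psi(tz)=-2$. By \eqref{eq: nulleq}, $\psi(t)^2=4$, and so $0=\psi(1+tz+t^2)=3$. This is a contradiction.
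\end{proof}

\section{Punctured spheres}

\subsection{The curve algebra}

Let $\A_n$ be the coefficient-free cluster algebra of the sphere with $n\geq4$ punctures. Its cluster variables and seeds correspond to tagged arcs and tagged triangulations, and the same holds with any frozen variables \cite[Theorem 7.11]{FST08}.

The \textbf{curve algebra} $\mathcal{C}_n$ is the commutative ring generated by immersed loops and arcs, together with an invertible element $\nu_i$ for each puncture. It has four kinds of relations.
\begin{itemize}
\item A crossing equals the sum of its two resolutions.
\item Two arc ends at the $i$th puncture, multiplied by $\nu_i$, equal the sum of the two ways of joining them around the puncture.
\item A contractible simple loop equals $-2$.
\item A simple loop around one puncture equals $2$.
\end{itemize}
Moon and Wong \cite[Compatibility Lemma]{MW} construct an embedding $\A_n\to\mathcal{C}_n$. It sends a tagged arc to the underlying arc, multiplied by $\nu_i$ for each notched end at the $i$th puncture.

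Counting arc ends at the $i$th puncture, with $\nu_i$ in degree $-2$, grades $\mathcal{C}_n$. So there is a grading $\delta^i$ of $\A_n$ which counts plain ends minus notched ends at that puncture. It remains a grading in the presence of frozen variables.

\begin{lemma}\label{lemma: spherenull}
The algebra $\A_n$ has a null point with values in $\mathbb{F}_2$. If $n$ is even, it has one with values in $\Z$.
\end{lemma}
\begin{proof}
Over $\mathbb{F}_2$, send each $\nu_i$ to $1$ and each loop and arc to $0$. All relations hold.

Let $n$ be even. Send each $\nu_i$ to $1$ and each diagram containing an arc to $0$. Send a diagram $E$ of loops to $(-1)^{\beta(E)}\langle E\rangle$. Here $\beta(E)$ is the number of punctures in the black regions of a checkerboard coloring; its parity is independent of the coloring because $n$ is even. The number $\langle E\rangle$ is the sum of $(-2)^{\#\text{circles}}$ over all complete resolutions, that is, the Kauffman bracket at parameter $1$ on the unpunctured sphere.

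This bracket is invariant under regular homotopy. It is multiplicative, since components can be pulled apart on the unpunctured sphere. The sign is multiplicative as well. Resolving a crossing preserves the coloring, which gives the first relation. In the second relation, the two joined diagrams either both contain an arc or have opposite values. The last two relations are immediate.
\end{proof}

\subsection{Four punctures}

Join punctures $1$ and $3$ by two arcs $a,b$ which together separate puncture $2$ from puncture $4$. Add two arcs $g_1,g_2$ from $1$ to $2$, plain and notched at $2$, and similarly $g_3,g_4$ from $3$ to $4$. Then $(a,b)$ is a Kronecker pair, with $F=g_1g_2g_3g_4$ and $\y_{g_i}=a/b$.

\begin{thm}\label{thm: closure}
The algebra $\A_4$ has a non-negative map outside the closure of the positive maps, in the topology of pointwise convergence on $\operatorname{Hom}(\A_4,\R)$.
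\end{thm}
\begin{proof}
By Lemma \ref{lemma: moves}(2), $g_1g_1^*=2+z$. A positive map sends $z=(a^2+b^2+F)/(ab)$ to a number greater than $2$, and hence $g_1g_1^*$ to a number greater than $4$. The integral null point of Lemma \ref{lemma: spherenull} is non-negative and sends $g_1g_1^*$ to $0$.
\end{proof}

\subsection{Five punctures}

Let $h$ be a loop at puncture $5$ separating $\{1,2\}$ from $\{3,4\}$. Let $a,b$ be arcs from $5$ to $1$ which bound a digon around $2$. Let $g_1,g_2$ join $1$ to $2$, plain and notched at $2$ respectively. Define $\tilde a,\tilde b,g_3,g_4$ in the same way using $3$ and $4$. With coefficients $t_1,\dots,t_4,\tau$, consider the seed
\begin{equation}\label{eq: sphere}
\begin{gathered}
\y_a=\frac{b^2}{g_1g_2h},\qquad \y_b=\frac{g_1g_2h}{a^2},\qquad \y_{g_i}=\frac{a}{t_ib}\quad(i=1,2),\\
\y_{\tilde a}=\frac{\tilde b^2}{g_3g_4h},\qquad \y_{\tilde b}=\frac{g_3g_4h}{\tilde a^2},\qquad \y_{g_i}=\frac{\tilde a}{t_i\tilde b}\quad(i=3,4),\\
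\y_h=\frac{a\tilde a}{\tau b\tilde b}.
\end{gathered}
\end{equation}
Its mutable part is the quiver of this tagged triangulation. The grading
\[ \mu:=\tfrac12(\delta^5-\delta^1-\delta^2-\delta^3-\delta^4) \]
takes the value $1$ on $h$, $-1$ on $g_1$ and $g_3$, and $0$ on the other initial variables. So $q(\mu)=1$. Directly from \eqref{eq: sphere},
\begin{equation}\label{eq: Y}
\begin{gathered}
Y(\delta^1)=\frac1{t_1t_2},\quad Y(\delta^2)=\frac{t_2}{t_1},\quad Y(\delta^3)=\frac1{t_3t_4},\quad Y(\delta^4)=\frac{t_4}{t_3},\\
Y(\delta^5)=\frac1{\tau^2},\qquad Y(\mu)=\frac{t_1t_3}{\tau}.
\end{gathered}
\end{equation}

\begin{prop}\label{prop: sign}
For any choice of frozen variables on this quiver, $Y(\mu)=-1$ at every null point of characteristic other than $2$.
\end{prop}
\begin{proof}
Extend the null point to square roots of the frozen variables. Any permutation of the punctures is induced by an orientation-preserving homeomorphism, and so gives another seed with the same mutable quiver. Rescaling as in Corollary \ref{coro: coeff} puts that seed in the form \eqref{eq: sphere}. In it, \eqref{eq: Y} holds with the punctures relabeled.

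Let $z$ and $\tilde z$ belong to the two Kronecker pairs of such a seed. By Lemma \ref{lemma: moves}(2), at the null point
\[ -z=t_1+t_1^{-1}=t_2+t_2^{-1}. \]
So $t_1t_2=1$ or $t_1=t_2$ there. By Lemma \ref{lemma: invariants} and the freedom to permute, for any two punctures $i\neq j$ one of $Y(\delta^i)$ and $Y(\delta^j)$ takes the value $1$. Hence there is a puncture $j$ such that $Y(\delta^i)=1$ at the null point for all $i\ne j$.

Choose the seed in which $h$ is based at $j$. Let $I\subseteq\{1,2\}$ and $J\subseteq\{3,4\}$. Apply Lemma \ref{lemma: moves}(2) at $g_i$ for each $i\in I\cup J$, and then mutate at $h$. In the notation of Lemma \ref{lemma: bilinear}, with all $k_i=1$, this produces the cluster variable
\[ h_{I,J}=\big(x^I_1\tilde x^J_1+\tau x^I_2\tilde x^J_2\big)/h. \]
Applying that lemma to both pairs, with $F_0=h$, gives
\[ \sum_{I,J}(-1)^{|I|+|J|}h_{I,J}\,h_{I^c,J^c}=t_1t_2t_3t_4\,(4+2\tau z\tilde z+4\tau^2). \]
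At the null point, \eqref{eq: Y} gives $t_1^2=t_3^2=1$, so $z=-2t_1$ and $\tilde z=-2t_3$. The identity becomes $4(\tau+t_1t_3)^2=0$, so $\tau=-t_1t_3$.

The analogue of $\mu$ for this seed is $\mu+\delta^j-\delta^5$. By \eqref{eq: Y}, at the null point $Y(\mu+\delta^j-\delta^5)=-1$ and $Y(\delta^j)=1$. So all five $Y(\delta^i)$ take the value $1$, and $Y(\mu)$ takes the value $-1$.
\end{proof}

Let $\B$ be the cluster algebra of \eqref{eq: sphere} with frozen variables $t_1,\dots,t_4$ and with $\tau:=t_1t_3$.

\begin{thm}\label{thm: sphere}
The skew-symmetric cluster algebra $\B$ is smooth, and all of its non-negative maps are positive. Its acyclic charts cover $\Spec(\Z[\frac12]\otimes\B)$, but $\B$ is not locally acyclic.
\end{thm}
\begin{proof}
Setting the frozen variables to $1$ maps $\B$ to $\A_5$. By Lemmas \ref{lemma: spherenull} and \ref{lemma: null}, $\B$ is not locally acyclic.

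Since $Y(\mu)=1$ in $\B$, Proposition \ref{prop: sign} shows that all null points have characteristic $2$. Cutting the sphere along a tagged arc leaves one of two surfaces.
\begin{itemize}
\item Two twice-punctured monogons, as for $h$. This freezing becomes acyclic after mutation at $g_1,\dots,g_4$.
\item A disc with three punctures and two boundary marked points. This freezing is locally acyclic by \cite[Theorem 10.6]{Mul13}. The proof there uses only covering pairs, so it applies with any frozen variables.
\end{itemize}
Thus every point of characteristic other than $2$ lies in an acyclic chart. Finitely many charts suffice, so $\Q\otimes\B$ is finitely generated. Non-negative maps are positive by Lemma \ref{lemma: chart}(1).

Let $P$ be a prime of residue characteristic $0$, and take a seed and a set $J$ as in Lemma \ref{lemma: chart}(2). If $\B_P$ is not regular, there is a primitive integer vector $\delta$ supported on $J$ with $\prod_k\y_k^{\,\delta_k}=1$. By skew-symmetry $\delta$ is a grading, and $Y(\delta)=1$. In the initial seed,
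\[ Y(\delta)=(t_1t_3)^{-\delta(h)}\prod_{i=1}^4t_i^{-\delta(g_i)}. \]
A grading is determined by its values on $h$ and the $g_i$. So $\delta$ is a multiple of $\mu$, and hence $\delta=\pm\mu$.

No two elements of $J$ are adjacent, so $\sum_{k\in J}\delta_k\equiv q(\delta)=1\pmod 2$. Since $\y_k\equiv-1$ at $P$ for $k\in J$, we get $1=Y(\delta)\equiv-1$ at $P$. This is impossible in characteristic $0$.
\end{proof}

\begin{rem}
Neither $\A$ nor $\B$ has a covering pair, and neither has a null point with values in $\Z$. So the homomorphism asserted in \cite[Theorem 8.3]{Mul13} need not exist. The argument given there checks the exchange relations, but a cluster algebra can have further relations, such as \eqref{eq: two}. We have not used that theorem or its consequences.
\end{rem}

The factor $a^3+sb^3$ in our main example is not available for a quiver with the same Kronecker pair, and the following case of Muller's problem remains open.

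\begin{quest}
If the cluster algebra of an ice quiver is smooth, do its acyclic charts contain all of its complex points?
\end{quest}

\end{document}
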